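\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathcal{N}}
\def\La{\Lambda}
\def\a{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\kiso{\kappa_{\mathrm{iso}}}
\def\lan{\langle}
\def\ran{\rangle}
\def\so{\mathfrak{so}}

\begin{document}
\title{A parity rule for the Bochner technique under positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positive isotropic curvature does not imply positivity of the Weitzenb\"ock operator on $p$-forms in dimension $n$ when $n$ or $p$ is odd. This answers a question of Labbi in the negative in every dimension $n\geq 5$. When $n$ and $p$ are both even, we prove a sharp lower bound for this operator in terms of the curvature of square-zero complex bivectors. For $4$-forms in dimension $8$, an inequality on squared differences gives the same bound in terms of isotropic curvature alone. This determines all degrees $2\le p\le n-2$ in which the implication holds for $n\leq 9$.
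\end{abstract}

\tableofcontents

\section{Introduction}

In 1971, D. Meyer \cite{M} extended Bochner's vanishing theorem to forms of every degree. Write the Hodge Laplacian on $p$-forms of an $n$-dimensional Riemannian manifold as
\begin{equation}\label{W}
\Delta=\nabla^*\nabla+\N_p,
\end{equation}
where the \emph{Weitzenb\"ock operator} $\N_p$ depends linearly on the curvature tensor $R$. In the form given by Gallot--Meyer \cite{G-M}, the result is as follows.

\begin{thm}\label{Meyer}
If all eigenvalues of the curvature operator are at least $\ka$, then $\N_p\geq p(n-p)\ka$. In particular, a closed manifold with positive curvature operator has $b_p=0$ for $0<p<n$.
\end{thm}

A much weaker condition was introduced by Micallef--Moore \cite{M-M}. Extend the metric and $R$ complex bilinearly, and call a complex plane \emph{isotropic} if the metric vanishes on it. For $n\geq4$, put
\begin{equation}
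\kiso:=\min\{R(\zeta,\bar\zeta):\ \zeta=z\wedge w,\ |\zeta|=1,\ \operatorname{span}_\C\{z,w\}\text{ is isotropic}\}.
\end{equation}
The unit sphere has $\kiso=1$, and \emph{positive isotropic curvature} means $\kiso>0$. Micallef--Wang \cite{M-W} and Seaman \cite{S} showed that this is enough for $2$-forms in even dimensions.

\begin{thm}\label{MW}
If $n\geq 4$ is even, then $\N_2\geq 2(n-2)\kiso$.
\end{thm}

Labbi \cite[Section 5]{L} asked whether positive isotropic curvature forces $b_p=0$ for all $2\leq p\leq n-2$, and proposed to reach this through the positivity of the Weitzenb\"ock operator. This raises the following pointwise question:
\begin{center}
\emph{Does $\kiso>0$ imply $\N_p>0$ for $2\leq p\leq n-2$?}
\end{center}
To our knowledge, the only cases in which the implication has been proved are those of Theorem \ref{MW} and their Hodge duals.

We show that the answer depends on parity. Regard complex bivectors as skew-symmetric endomorphisms, and define
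\begin{equation}
\ka_r:=\min\{R(X,\bar X):\ X\in\so(n,\C),\ |X|=1,\ \operatorname{rank}X^2\leq r\}.
\end{equation}
Each condition $\ka_r\geq0$ is one of the Ricci flow invariant conditions of Wilking \cite{Wi}. The bivectors defining $\kiso$ are exactly those with $X^2=0$ and $\operatorname{rank}X=2$. Hence
\begin{equation}\label{chain}
\lambda_{\min}\leq\ka_2\leq\ka_1\leq\ka_0\leq\kiso,
\end{equation}
where $\lambda_{\min}$ is the least eigenvalue of the curvature operator. A skew-symmetric matrix of square zero has even rank at most $n/2$, so $\ka_0=\kiso$ for $n\leq7$.

Our first theorem answers the question in the negative for every $n\geq5$.

\begin{thm}\label{main1}
Let $2\leq p\leq n-2$, and assume that $n$ or $p$ is odd. Then $S^n$ has a Riemannian metric with $\kiso\geq\ka_0>0$ everywhere, such that $\N_p$ has a negative eigenvalue at some point.
\end{thm}

For the condition $\ka_0>0$, parity is the only obstruction. This is the first case of the next theorem, which strengthens Theorem \ref{Meyer} in all degrees.

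\begin{thm}\label{main2}
Let $n\geq4$ and $1\leq p\leq n-1$. Then $\N_p\geq p(n-p)\ka_r$, where
\[
r=\begin{cases}
0&\text{if $n$ and $p$ are even,}\\
1&\text{if $n$ is odd,}\\
2&\text{if $n$ is even and $p$ is odd.}
\end{cases}
\]
\end{thm}

In the first even case not covered by Theorem \ref{MW}, isotropic curvature itself suffices.

\begin{thm}\label{main3}
If $n=8$, then $\N_4\geq16\,\kiso$.
\end{thm}

Both estimates are equalities on round spheres. On $\C P^m$ they are attained by the powers of the K\"ahler form. Since $\N_p$ and $\N_{n-p}$ are conjugate under the Hodge star, we obtain the following classification.

\begin{cor}\label{class}
Let $2\leq p\leq n-2$.
\begin{itemize}
\item In every dimension, $\ka_0>0$ implies $\N_p>0$ if and only if $n$ and $p$ are both even.
\item For $n\leq9$, $\kiso>0$ implies $\N_p>0$ if and only if $n$ and $p$ are both even.
\end{itemize}
\end{cor}

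\begin{rem}
The classification for $\kiso$ is not complete. We do not decide whether $\kiso>0$ implies $\N_p>0$ when $n\geq10$ and $4\leq p\leq n-4$ are both even. Also, Theorem \ref{main1} concerns the operator $\N_p$ and gives no counterexample to the vanishing of Betti numbers. That topological question has been approached by Ricci flow with surgery; see \cite{B,H}.
\end{rem}

The two lower bounds come from maximum principles applied to an eigenvector of $\N_p$. For Theorem \ref{main2}, we pair the eigenvector with powers of K\"ahler forms and maximize over all orthogonal complex structures. The non-Hermitian part of the Hessian is a $4$-form, so the first Bianchi identity removes it. Discarding $4$-forms in this way is Thorpe's trick, which Wink \cite{W} recently brought into the Bochner technique. For Theorem \ref{main3}, triality turns $\N_4$ into a weighted sum of squared differences of eight numbers. We estimate this sum by following the two largest of them. The tensors behind Theorem \ref{main1} are perturbations of the curvature tensors of $\C P^m\times\R$ and $\C P^m\times\R^2$.

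Theorem \ref{Meyer} has also been extended in other directions. Petersen--Wink \cite{P-W} and Wink \cite{W} assume positivity of a sum of the lowest eigenvalues of the curvature operator. Ge \cite{G} and Zhang \cite{Z} estimate the Weitzenb\"ock operator under sectional--scalar curvature pinching. Chow--Wang \cite{C-W} derive a sharp spectral estimate for $2$-forms from Theorem \ref{MW}; Corollary \ref{closed} gives spectral estimates in higher degrees. For the remaining range we propose the following.

\begin{con}
If $n$ and $p$ are even and $2\leq p\leq n-2$, then $\N_p\geq p(n-p)\kiso$.
\end{con}

\section{An inequality on squared differences}

The weights in this section may be negative. They will be the sectional curvatures of a curvature tensor transported by triality.

\subsection{A lemma on pairwise sums}

\begin{lem}\label{pair}
Let $k_1,\dots,k_N$ be real numbers with $k_c+k_{c'}\geq0$ for $c\neq c'$. Let $d_1,\dots,d_N$ be nonnegative numbers, each at most half of their sum. Then $\sum_c k_cd_c\geq0$.
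\end{lem}

\begin{proof}
We may assume that some $k_c$ is negative, say $k_1<0$. Then $k_c\geq-k_1$ for all $c\geq2$, and
\[
\sum_c k_cd_c\geq-k_1\Big(\sum_{c\geq2}d_c-d_1\Big)\geq0.\qedhere
\]
\end{proof}

\subsection{The weighted inequality}

\begin{pro}\label{sq}
Let $\ka$ and $K_{ab}=K_{ba}$ $(1\leq a\neq b\leq8)$ be real numbers such that
\begin{itemize}
\item $\sum_{b\neq a}K_{ab}$ does not depend on $a$;
\item $K_{ac}+K_{ad}+K_{bc}+K_{bd}\geq4\ka$ for all distinct $a,b,c,d$.
\end{itemize}
Then, whenever $s_1+\dots+s_8=0$,
\begin{equation}\label{sq1}
\sum_{a<b}K_{ab}(s_a-s_b)^2\geq8\ka\sum_a s_a^2.
\end{equation}
\end{pro}

\begin{proof}
Since $\sum_{a<b}(s_a-s_b)^2=8\sum_a s_a^2$, we may replace $K_{ab}$ by $K_{ab}-\ka$ and assume $\ka=0$. The left side of (\ref{sq1}) is the quadratic form of the symmetric operator
\[
(Ls)_a:=\sum_{b\neq a}K_{ab}(s_a-s_b),
\]
which preserves the hyperplane $\sum_a s_a=0$. Let $s\neq0$ be a vector in this hyperplane with $Ls=\mu s$. We must show that $\mu\geq0$.

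After relabeling, and replacing $s$ by $-s$ if necessary, we have
\begin{equation}\label{order}
s_1\geq s_2\geq\dots\geq s_8,\qquad \sigma:=s_1+s_2\geq-(s_7+s_8).
\end{equation}
Here $\sigma>0$, because $s$ is nonzero and has sum zero. Adding the first two components of $Ls=\mu s$ gives
\[
\mu\sigma=\sum_{c=3}^8\big(K_{1c}(s_1-s_c)+K_{2c}(s_2-s_c)\big).
\]
By the first hypothesis, $\sum_{c\geq3}K_{1c}=\sum_{c\geq3}K_{2c}$. We may therefore replace both $s_1$ and $s_2$ on the right by their mean:
\begin{equation}\label{mus}
\mu\sigma=\sum_{c=3}^8k_cd_c,\qquad k_c:=K_{1c}+K_{2c},\qquad d_c:=\frac{\sigma}{2}-s_c\geq0.
\end{equation}
The second hypothesis gives $k_c+k_{c'}\geq0$ for $c\neq c'$. Moreover,
\[
\sum_{c=3}^8d_c=3\sigma-\sum_{c=3}^8s_c=4\sigma.
\]
By (\ref{order}), $-s_8\leq\sigma+s_7\leq\frac32\sigma$, so $d_c\leq d_8\leq2\sigma$ for every $c$. Lemma \ref{pair} and (\ref{mus}) now give $\mu\geq0$.
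\end{proof}

\section{Lower bounds for the Weitzenb\"ock operators}

\subsection{Algebraic curvature tensors}

Let $V$ be an $n$-dimensional Euclidean space with orthonormal basis $e_1,\dots,e_n$. We identify $\La^2V$ with $\so(V)$ by
\[
(x\wedge y)z=\lan x,z\ran y-\lan y,z\ran x.
\]
The bivectors $e_i\wedge e_j$ $(i<j)$ are orthonormal, so $\lan X,Y\ran=-\frac12\operatorname{tr}XY$. All bilinear forms are extended complex bilinearly, and $|X|^2=\lan X,\bar X\ran$. We write $X\cdot\om$ for the action of $X$ on $\La^*V$ as a derivation. On $\La^2V$ this action is the commutator.

Let $\{X_\a\}$ be an orthonormal basis of $\La^2V$. An \emph{algebraic curvature tensor} is a symmetric bilinear form $R$ on $\La^2V$ whose components $R_{\a\be}:=R(X_\a,X_\be)$ satisfy the first Bianchi identity
\begin{equation}\label{Bianchi}
\sum_{\a,\be}R_{\a\be}\,X_\a\wedge X_\be=0.
\end{equation}
The curvature tensor of the unit sphere is $I:=\lan\cdot,\cdot\ran$.

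For an orthogonal representation $\pi$ of $\so(V)$, put
\begin{equation}\label{Npi}
\N_\pi(R):=-\sum_{\a,\be}R_{\a\be}\,\pi(X_\a)\pi(X_\be).
\end{equation}
This operator is self-adjoint and independent of the basis, and it is respected by equivariant maps. On $\La^pV$ it is the operator $\N_p$ of (\ref{W}); see Poor \cite{P}. Thus
\begin{equation}\label{Np}
\lan\N_p(R)\om,\om\ran=\sum_{\a,\be}R_{\a\be}\lan X_\a\cdot\om,X_\be\cdot\om\ran,\qquad \N_p(I)=p(n-p).
\end{equation}

Let $\tilde R$ be the extension of $R$ by zero to an orthogonal sum $V\oplus V'$. It is again an algebraic curvature tensor. For $\om\in\La^pV$ and $e\in V'$,
\begin{equation}\label{ext}
\N_p(\tilde R)\om=\N_p(R)\om,\qquad \N_{p+1}(\tilde R)(\om\wedge e)=(\N_p(R)\om)\wedge e.
\end{equation}

\subsection{A maximum principle over complex structures}

\begin{pro}\label{even}
Let $n=2m$ and $p=2k$, where $1\leq k\leq m-1$. If $R(X,\bar X)\geq0$ for all $X\in\so(V)\otimes\C$ with $X^2=0$, then $\N_p(R)\geq0$.
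\end{pro}

\begin{proof}
Let $\om\neq0$ satisfy $\N_p(R)\om=\mu\om$. Let $\mathcal Z\subset\La^2V$ be the compact set of all orthogonal complex structures on $V$, of both orientations. Write $J^{\wedge k}$ for the $k$-th exterior power of $J\in\mathcal Z$, and define
\[
f(J):=\lan\om,J^{\wedge k}\ran.
\]
The function $f$ is not identically zero. Indeed, given any orthonormal basis, put $J_\ep:=\sum_{i=1}^m\ep_i\,e_{2i-1}\wedge e_{2i}$ with $\ep_i=\pm1$. The average of $\ep_1\cdots\ep_kJ_\ep^{\wedge k}$ over all signs is $k!\,e_1\wedge\dots\wedge e_{2k}$, and such forms span $\La^pV$. Replacing $\om$ by $-\om$ if necessary, we fix a maximum point $J$ of $f$ with $f(J)>0$.

For $X\in\so(V)$, the function $t\mapsto f(e^{tX}Je^{-tX})$ has a maximum at $t=0$. Therefore
\begin{equation}\label{crit}
\lan\om,X\cdot J^{\wedge k}\ran=0,\qquad H(X,X)\geq0,
\end{equation}
where
\[
H(X,Y):=-\lan\om,X\cdot(Y\cdot J^{\wedge k})\ran.
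\]
The first relation in (\ref{crit}), applied to $[X,Y]$, shows that $H$ is symmetric. Since $\N_p(R)$ is self-adjoint,
\begin{equation}\label{muf}
\mu f(J)=\lan\om,\N_p(R)J^{\wedge k}\ran=\sum_{\a,\be}R_{\a\be}H(X_\a,X_\be).
\end{equation}

Let $V^\pm\subset V\otimes\C$ be the $\pm i$ eigenspaces of $J$. Both are isotropic. Write $X=X^++X^0+X^-$, where $X^\pm\in\La^2V^\pm$ and $X^0\in V^+\wedge V^-$. As $X^0$ commutes with $J$, it lies in the kernel of $H$.

For $Z,Z'\in\La^2V^+$ we have $Z\cdot J=-2iZ$ and $Z\cdot Z'=0$. It follows that
\[
H(Z,Z')=4k(k-1)\lan\om,Z\wedge Z'\wedge J^{\wedge(k-2)}\ran,
\]
where the right side is read as zero if $k=1$. The component of (\ref{Bianchi}) in $\La^4V^+$ is $\sum R_{\a\be}X_\a^+\wedge X_\be^+=0$. Hence
\[
\sum_{\a,\be}R_{\a\be}H(X_\a^+,X_\be^+)=0,
\]
and by conjugation the same holds with $X^-$ in place of $X^+$. Thus (\ref{muf}) becomes
\begin{equation}\label{muf2}
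\mu f(J)=2\sum_{\a,\be}R_{\a\be}H(X_\a^+,X_\be^-).
\end{equation}

By (\ref{crit}), the Hermitian form
\[
H(Z,\bar Z)=H(\operatorname{Re}Z,\operatorname{Re}Z)+H(\operatorname{Im}Z,\operatorname{Im}Z)
\]
is nonnegative on $\La^2V^+$. Choose a unitary basis $\{Z_j\}$ of $\La^2V^+$ with $H(Z_j,\bar Z_l)=d_j\delta_{jl}$ and $d_j\geq0$. Substituting
\[
X^+=\sum_j\lan X,\bar Z_j\ran Z_j,\qquad X^-=\sum_j\lan X,Z_j\ran\bar Z_j
\]
into (\ref{muf2}) gives
\[
\mu f(J)=2\sum_jd_j\,R(Z_j,\bar Z_j).
\]
Each $Z_j$ maps $V\otimes\C$ into $V^+$ and vanishes on $V^+$, so $Z_j^2=0$. Every term on the right is therefore nonnegative, and $\mu\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By (\ref{Np}), we may replace $R$ by $R-\ka_rI$ and assume $\ka_r=0$. The case $r=0$ is Proposition \ref{even}.

For $r=1,2$, extend $R$ by zero to $V\oplus\R^r$, which has even dimension. Write an element of $\so(V\oplus\R^r)\otimes\C$ as
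\[
X=\begin{pmatrix}Y&B\\-B^T&C\end{pmatrix}.
\]
If $X^2=0$, then $Y^2=BB^T$ has rank at most $r$, and so $\tilde R(X,\bar X)=R(Y,\bar Y)\geq0$. Hence Proposition \ref{even} applies to $\tilde R$.

If $n$ is odd, the Hodge star allows us to assume that $p$ is even, and we use the first identity in (\ref{ext}). If $n$ is even and $p$ is odd, we use the second.
\end{proof}

\subsection{Four-forms in dimension eight}

Let $V=\R^8$. We recall the standard facts on its spinors that we need; see \cite{Ha} and \cite[Chapter I]{L-M}. The half-spin representations
\[
\rho_\pm:\so(V)\to\so(S_\pm),\qquad \rho_\pm(e_i\wedge e_j)=\tfrac12e_ie_j\quad(i\neq j),
\]
are real and $8$-dimensional. They are isomorphisms of Lie algebras. Thus they preserve the Killing form, and hence the inner product $-\frac12\operatorname{tr}XY$. Moreover,
\begin{equation}\label{tri}
\La^4V\cong\operatorname{Sym}^2_0S_+\oplus\operatorname{Sym}^2_0S_-
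\end{equation}
as $\so(V)$-modules. Here $\operatorname{Sym}^2_0S_\pm$ is the space of traceless symmetric endomorphisms of $S_\pm$. The two summands have highest weights $(1,1,1,\pm1)$ and correspond to the eigenspaces of the Hodge star.

Let $(\rho,S)$ be either half-spin representation. For an $8$-dimensional Euclidean space $E$, let $\mathcal O(E)$ be the set of bivectors
\[
\tfrac12(u_1+iu_2)\wedge(u_3+iu_4),\qquad u_1,\dots,u_4\in E\text{ orthonormal}.
\]
This is the set of unit elements of $\so(E)\otimes\C$ with rank $2$ and square zero.

\begin{lem}\label{spin}
We have $\rho(\mathcal O(V))=\mathcal O(S)$. Moreover, $\N_\rho(R)$ is a multiple of the identity for every algebraic curvature tensor $R$.
\end{lem}

\begin{proof}
Let $z\wedge w\in\mathcal O(V)$, and extend $z,w$ to a basis of a maximal isotropic subspace $F\subset V\otimes\C$. The complex spin module can be realized as $\La^*F$, with $F$ acting by exterior multiplication. The two half-spin modules are its even and odd parts. Exterior multiplication by $z\wedge w$ has square zero, and has rank $2$ on each part. Since $\rho$ is an isometry, $\rho(\mathcal O(V))\subset\mathcal O(S)$.

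The group $\mathrm{Spin}(V)$ maps onto $\mathrm{SO}(S)$, which acts transitively on $\mathcal O(S)$. By equivariance, the inclusion is an equality.

The last assertion is Lichnerowicz's identity. In the Clifford algebra, bivectors satisfy $XY+YX=-2\lan X,Y\ran+2X\wedge Y$. So (\ref{Bianchi}) and (\ref{Npi}) give $\N_\rho(R)=\frac14\sum_\a R_{\a\a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By (\ref{tri}), it is enough to bound the operator (\ref{Npi}) on $\operatorname{Sym}^2_0S$. Denote this operator by $\N$, and give $\operatorname{Sym}^2_0S$ the Hilbert--Schmidt inner product. Transport $R$ to $\La^2S$ by setting
\[
R'(\rho X,\rho Y):=R(X,Y).
\]
The form $R'$ need not satisfy the Bianchi identity on $S$.

Let $h\in\operatorname{Sym}^2_0S$ have eigenvalues $s_1,\dots,s_8$ and orthonormal eigenvectors $u_1,\dots,u_8$. Put
\[
E_{ab}:=u_a\wedge u_b,\qquad K_{ab}:=R'(E_{ab},E_{ab}).
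\]
We evaluate (\ref{Npi}) in the orthonormal basis $\{\rho^{-1}E_{ab}\}_{a<b}$. The commutators
\[
[E_{ab},h]=(s_a-s_b)(u_au_b^T+u_bu_a^T),\qquad a<b,
\]
are pairwise orthogonal, so
\begin{equation}\label{Nh}
\lan\N h,h\ran=2\sum_{a<b}K_{ab}(s_a-s_b)^2.
\end{equation}
In the same way,
\[
\lan\N_\rho(R)u_a,u_a\ran=\sum_{b\neq a}K_{ab}.
\]
By Lemma \ref{spin}, this number does not depend on $a$.

For distinct $a,b,c,d$, consider
\[
\zeta_\pm:=\tfrac12(u_a+iu_b)\wedge(u_c\pm iu_d)=\tfrac12(E_{ac}\mp E_{bd})+\tfrac i2(E_{bc}\pm E_{ad}).
\]
Lemma \ref{spin} gives $R'(\zeta_\pm,\bar\zeta_\pm)\geq\kiso$. When we add these two inequalities, the cross terms cancel and we get
\[
K_{ac}+K_{ad}+K_{bc}+K_{bd}\geq4\kiso.
\]
Both hypotheses of Proposition \ref{sq} are satisfied. Together with (\ref{Nh}), it gives $\lan\N h,h\ran\geq16\,\kiso|h|^2$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{closed}
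Let $M^n$ be a closed connected Riemannian manifold, and let $n$ and $p$ be even with $2\leq p\leq n-2$. Put $\ka:=\kiso$ if $n\leq8$ and $\ka:=\ka_0$ if $n\geq10$.
\begin{itemize}
\item If $\ka\geq0$, every harmonic $p$-form is parallel. If also $\ka>0$ at some point, then $b_p(M)=0$.
\item If $\ka\geq1$ and $p\leq n/2$, every eigenvalue of $\Delta$ on $p$-forms is at least $p(n-p+1)$, which is the first eigenvalue of the unit sphere.
\end{itemize}
\end{cor}

\begin{proof}
Theorems \ref{MW}, \ref{main2} and \ref{main3} give $\N_p\geq p(n-p)\ka$. The first assertion follows by integrating (\ref{W}).

For the second, we use the inequality
\[
|\nabla\om|^2\geq\frac{|d\om|^2}{p+1}+\frac{|d^*\om|^2}{n-p+1}
\]
of \cite{G-M}. Since $p+1\leq n-p+1$, an eigenvalue $\lambda$ satisfies $\lambda\geq\frac{\lambda}{n-p+1}+p(n-p)$.
\end{proof}

Recall that $R$ has \emph{complex sectional curvature at least $\ka$} if $R(\zeta,\bar\zeta)\geq\ka|\zeta|^2$ for all decomposable complex bivectors $\zeta$. Strictly $1/4$-pinched curvature tensors have positive complex sectional curvature; see \cite{B-S}.

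\begin{cor}
If $n\leq7$ and the complex sectional curvature is at least $\ka$, then $\N_p\geq p(n-p)\ka$ for every $p$. In particular, strict $1/4$-pinching implies $\N_p>0$ for $0<p<n\leq7$.
\end{cor}

\begin{proof}
We may assume $\ka=0$ and $1\leq p\leq n/2$, so $p\leq3$. Orthogonal projections preserve decomposability. Hence the extension $\tilde R$ of $R$ by zero to $\R^8$ has $\kiso\geq0$. Theorems \ref{MW} and \ref{main3} show that $\N_2(\tilde R)$ and $\N_4(\tilde R)$ are nonnegative. Now apply (\ref{ext}).
\end{proof}

\section{Counterexamples when the dimension or the degree is odd}

Let $W=\R^{2m}$ carry an orthogonal complex structure $J$. The curvature tensor of $\C P^m$ with holomorphic sectional curvature $4$ is
\[
R_0(X,Y)=\lan X,Y\ran+\lan JXJ^{-1},Y\ran+2\lan X,J\ran\lan Y,J\ran.
\]
If $Y^0$ is the part of $Y\in\so(W)\otimes\C$ that commutes with $J$, then
\begin{equation}\label{FS}
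R_0(Y,\bar Y)=2|Y^0|^2+2|\lan Y,J\ran|^2.
\end{equation}
So $R_0(Y,\bar Y)\geq0$, with equality exactly when $YJ=-JY$. Since $R_0$ is supported on $\mathfrak u(m)$, its Weitzenb\"ock operator annihilates every $U(m)$-invariant form.

\begin{rem}
Theorem \ref{main3} does not follow from Theorem \ref{main2}. Take $m=4$ and $R=4I-R_0$. By (\ref{FS}), $R_0(\zeta,\bar\zeta)\leq4$ for unit decomposable $\zeta$, so $\kiso\geq0$. If $J'$ is an orthogonal complex structure anticommuting with $J$, then $X=(J+iJ')/\sqrt8$ is a unit bivector with $X^2=0$ and $R_0(X,\bar X)=5$. Hence $\ka_0\leq-1$.
\end{rem}

We now let $V=W\oplus\R^r$ with $r=1$ or $2$, and extend $R_0$ by zero.

\begin{lem}\label{pert}
Let $0<p<n$, let $\om\in\La^pV$ be a unit $U(m)$-invariant form, and let $\Pi$ be an algebraic curvature tensor on $V$. Assume that
\begin{itemize}
\item $\lan\N_p(\Pi)\om,\om\ran\geq1$;
\item $\Pi(X,\bar X)=0$ whenever $X^2=0$ and $R_0(X,\bar X)=0$.
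\end{itemize}
Then there is an algebraic curvature tensor $R$ with $\ka_0>0$ and $\lan\N_p(R)\om,\om\ran<0$.
\end{lem}

\begin{proof}
Put $\ep:=\frac1{2p(n-p)}$ and $R:=tR_0-\Pi+\ep I$. By (\ref{Np}), $\lan\N_p(R)\om,\om\ran\leq-\frac12$ for every $t$.

The unit bivectors with $X^2=0$ and $\Pi(X,\bar X)\geq\ep$ form a compact set. By hypothesis, $R_0(X,\bar X)>0$ on this set. So $R(X,\bar X)>0$ there when $t>0$ is large. On the other unit bivectors of square zero, $R(X,\bar X)\geq\ep-\Pi(X,\bar X)>0$.
\end{proof}

We verify the hypotheses of Lemma \ref{pert} in the two cases of Theorem \ref{main1}.

\subsection{Case I: $n$ is odd}

Write $n=2m+1$ and $V=W\oplus\R e_0$. Using the Hodge star, we may assume $p=2k$ with $1\leq k\leq m-1$. Put
\[
\om:=\frac{J^{\wedge k}}{|J^{\wedge k}|},\qquad \Pi:=\sum_{j=1}^{2m}(e_0\wedge e_j)\otimes(e_0\wedge e_j),
\]
where $e_1,\dots,e_{2m}$ is an orthonormal basis of $W$. As a sum of squares of decomposable bivectors, $\Pi$ satisfies (\ref{Bianchi}). By (\ref{Np}),
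\[
\lan\N_p(\Pi)\om,\om\ran=\sum_j|\iota_{e_j}\om|^2=p\geq1.
\]

Now suppose that
\[
X=\begin{pmatrix}Y&v\\-v^T&0\end{pmatrix},\qquad X^2=0,\qquad R_0(X,\bar X)=0.
\]
Then $Y^2=vv^T$. Since $Y$ anticommutes with $J$, the matrix $vv^T$ commutes with $J$. If $v\neq0$, it follows that $Jv=\lambda v$ with $\lambda=\pm i$. But then
\[
J\,vv^T=\lambda vv^T,\qquad vv^TJ=-v(Jv)^T=-\lambda vv^T,
\]
which is a contradiction. Hence $\Pi(X,\bar X)=|v|^2=0$, and Lemma \ref{pert} applies.

\subsection{Case II: $n$ is even and $p$ is odd}

Here the model is the product of $\C P^m$ with a surface of slightly negative curvature. Products with such surfaces are a familiar source of nonnegative isotropic curvature; compare \cite{M-W}.

Write $n=2m+2$ and $p=2k+1$ with $1\leq k\leq m-1$. Let $e_0,e_0'$ be an orthonormal basis of the factor $\R^2$, and put
\[
\om:=\frac{J^{\wedge k}\wedge e_0}{|J^{\wedge k}|},\qquad \Pi:=(e_0\wedge e_0')\otimes(e_0\wedge e_0').
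\]
Then $\lan\N_p(\Pi)\om,\om\ran=1$. Suppose that
\[
X=\begin{pmatrix}Y&B\\-B^T&cJ_2\end{pmatrix},\qquad X^2=0,\qquad R_0(X,\bar X)=0,
\]
where $J_2=e_0\wedge e_0'$. The equation $X^2=0$ reads
\begin{equation}\label{blocks}
Y^2=BB^T,\qquad YB=-cBJ_2,\qquad B^TB=-c^2\,\mathrm{Id}.
\end{equation}

Assume $c\neq0$. By the third equation, the image $E$ of $B$ is a complex plane on which the metric is nondegenerate, and $B^T$ is surjective. By the first equation, $E$ is the image of $Y^2$. Since $Y$ anticommutes with $J$, the operator $Y^2$ commutes with $J$, so $J$ preserves $E$. By the second equation, $Y$ preserves $E$ and is invertible on it.

The skew-symmetric endomorphisms of a nondegenerate plane form a one-dimensional space. Hence $J|_E$ and $Y|_E$ commute. They also anticommute and are both invertible, which is impossible. Therefore $\Pi(X,\bar X)=|c|^2=0$, and Lemma \ref{pert} applies again.

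\subsection{Realization on the sphere}

In both cases we have found an algebraic curvature tensor $R$ with $\ka_0>0$ for which $\N_p(R)$ has a negative eigenvalue. We insert it into the round metric by a logarithmic cutoff. This is a standard device; see \cite{B-H} for a general version.

Let $g$ be the metric of the unit sphere, and take normal coordinates $y$ at a point $x$. Put
\[
T:=R-I,\qquad h_{ij}(y):=-\tfrac13\sum_{k,l}T_{ikjl}\,y^ky^l,
\]
where $T_{ijkl}:=T(e_i\wedge e_j,e_k\wedge e_l)$. Choose a smooth function $\psi:\R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For small $\ep>0$, set
\[
\chi(y):=\psi\big(\ep\log(|y|/\ep)\big),\qquad g_\ep:=g+\chi h.
\]
The function $\chi$ equals $1$ near $y=0$ and vanishes for $|y|\geq\ep$. It satisfies $|y||\partial\chi|+|y|^2|\partial^2\chi|=O(\ep)$. Thus, uniformly on $|y|\leq\ep$,
\[
g_\ep-g=O(\ep^2),\qquad \partial(g_\ep-g)=O(\ep),\qquad \partial^2(g_\ep-g)=\chi\,\partial^2h+O(\ep).
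\]
So $g_\ep$ is a smooth metric for small $\ep$. In a suitable orthonormal frame, its curvature tensor on this ball is
\[
(1-\chi)I+\chi R+O(\ep),
\]
and at $x$ it is exactly $R$.

The function $\ka_0$ is a minimum of linear functions of the curvature tensor over a compact set, so it is concave and continuous. It is therefore bounded below by a positive constant near the segment joining $I$ to $R$. For small $\ep$, the metric $g_\ep$ has $\ka_0>0$ on all of $S^n$, and $\N_p$ has a negative eigenvalue at $x$. In view of (\ref{chain}), this proves Theorem \ref{main1}.

Finally, Corollary \ref{class} follows from Theorems \ref{MW}--\ref{main3}. Indeed, for $n\leq9$ the only even pair $(n,p)$ with $2\leq p\leq n-2$ and $p\notin\{2,n-2\}$ is $(8,4)$.

\end{document}
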